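# Short Proofs for Ordered Reference Dependent Choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lim (2024) characterizes choice in which a linear order picks a reference from each menu and the reference picks a utility function. The characterization is given on a separable metric space and then specialized to risk, time, and social preferences. This paper gives short proofs. The general theorem follows from compactness and an explicit formula for utility. The three applications follow from one device, which moves a menu to where a given reference applies. The general, time, and social theorems are proved in full. The risk theorem is false as stated because of one boundary requirement, and I give a three-prize counterexample and prove the corrected equivalence.

## 1 Introduction

Classical representation theorems draw on choices from every menu. Models of reference dependence lose this convenience, because each preference is seen only on the menus that trigger it. Consider the model of Lim (2024),

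$$c(A)=\arg\max_{y\in A}U_{r(A)}(y),\tag{1.1}$$

where $r(A)$ is the highest element of $A$ in a linear order. To characterize it, one must find the order and then recover each $U_r$ from a restricted family of menus. Lim does so in a general theorem (Theorem 1) and in three applications (Theorems 2–4). Three observations shorten the work.

First, the order exists by compactness. It is easy to build on a finite set, and each requirement on it concerns finitely many alternatives. This replaces a transfinite recursion.

Second, $U_r$ can be written down directly from choices among three alternatives. The general theorem therefore needs no auxiliary preference relation, no proof of transitivity, and no utility representation theorem.

Third, the applications need no representation theory for restricted domains. Any menu can be moved to where a given reference is in force: lotteries are shrunk, payments are advanced, and allocations are translated. Reading the choice there gives a preference on a standard domain, to which a classical theorem applies.

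Section 2 states the general theorem, and Sections 3–5 treat the applications. Section 6 concludes. Complete proofs are in Appendix A. Axioms and theorems carry Lim's numbers.

### 1.1 Related literature

As Lim notes, model (1.1) and its axiom go back to the triggered rationality of Rubinstein and Salant (2006). Kıbrıs, Masatlioglu, and Suleymanov (2023) characterize the model by a different axiom, as do Giarlotta, Petralia, and Watson (2022) for choice functions on a finite set. Lim's are the only proofs I know of the four theorems in the generality considered here.

The tools for Theorem 1 are familiar, and only their use here is new. The finite construction of the order appears in Lim's paper. Passing to an infinite set by compactness is the method of Rado (1949), developed for revealed preference by Gonczarowski, Kominers, and Shorrer (2023). Summing over a countable base is Rader's (1963) device, applied below to choices rather than to a preference.

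Several ideas in the applications are also Lim's: mixing lotteries into a region that beats the reference, finding that region among spreads of extreme spreads, padding menus with a dominated alternative, and the test menus that compare two references. Here they are used to transport whole menus. In the risk domain, this leaves one geometric lemma in place of seven lemmas.

## 2 Basic Framework

Let $Y$ be a separable metric space. A *menu* is a nonempty finite subset of $Y$, and $c$ assigns to each menu $A$ a nonempty set $c(A)\subseteq A$. *Continuity* means that $c$ has a closed graph, with menus given the Hausdorff metric. For a linear order $R$ on $Y$, the *reference* $r(A)$ is the highest element of $A$. Say that $y$ *ranks below* $r$ if $rRy$.

**Definition 1.** An *ORDU representation* of a continuous $c$ consists of a linear order $R$ and functions $U_r:Y\to\mathbb R$, $r\in Y$, such that (1.1) holds for every menu.

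**Definition 2.** *WARP* holds over a family $\mathcal S$ of menus if $c(B)=c(A)\cap B$ whenever $A,B\in\mathcal S$, $B\subseteq A$, and $c(A)\cap B\neq\emptyset$.

**Axiom 2.1.** Each menu $A$ has an element $x$ such that WARP holds over $\{B:x\in B\subseteq A\}$.

**Theorem 1.** *Axiom 2.1 and Continuity are necessary and sufficient for an ORDU representation.*

The utility functions have a closed form. Given a countable base $O_1,O_2,\dots$ of $Y$, and $y$ ranking below $r$, put

$$L_r(y)=\{z: rRz,\ y\in c(\{r,y,z\})\},\qquad U_r(y)=\sum_{n:\ O_n\cap L_r(y)\neq\emptyset}2^{-n}.\tag{2.1}$$

Thus $U_r(y)$ measures the set of alternatives against which $y$ is chosen in the presence of $r$.

## 3 Risk Preference

### 3.1 Preliminaries and axioms

Let $X\subset\mathbb R$ be a finite set of at least three prizes, with worst $w$ and best $b$, and let $Y=\Delta(X)$. Write $\delta_x$ for a sure prize, $p^\alpha s=\alpha p+(1-\alpha)s$, and $e_\gamma=\gamma\delta_b+(1-\gamma)\delta_w$. Let $I$ be the set of lotteries that put mass on an intermediate prize. A lottery *dominates* a different lottery if it does so in the first-order stochastic sense.

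A lottery $p\neq q$ is a *mean-preserving spread* of $q$ if the two have equal means and

$$\sum_x p(x)(x-k)^+\ \ge\ \sum_x q(x)(x-k)^+\quad\text{for all }k\in X\tag{3.1}$$

(Rothschild and Stiglitz, 1970). It is an *extreme spread* of $q$ if $p=\beta q+(1-\beta)e_\gamma$ with $0\le\beta<1$ and $q(b)<\gamma<1-q(w)$. Let $\Psi(A)$ consist of the members of $A$ that are not a spread, of either kind, of any member of $A$.

*Independence* holds over $\mathcal S$ if, for $A,B\in\mathcal S$ and $0<\alpha<1$,

$$p\in c(A),\ \ q\in A,\ \ q^\alpha s\in c(B),\ \ p^\alpha s\in B\quad\Longrightarrow\quad p^\alpha s\in c(B),\ \ q\in c(A).$$

A *common mixture* of $(\delta,p)$ is a pair $(\delta^\alpha s,p^\alpha s)$ with $0<\alpha\le1$. (Lim's text allows $\alpha=0$. That value must be excluded, since Axiom 3.3 would otherwise forbid every choice from some menus.)

**Axiom 3.1.** A lottery dominated by a member of $A$ is not in $c(A)$.

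**Axiom 3.2.** Each menu $A$ has some $p\in\Psi(A)$ such that WARP and Independence hold over $\{B:p\in B\subseteq A\}$.

**Axiom 3.3.** Let $B\subset A$, let $\delta$ be a sure prize, and let $(\delta_1,p_1)$ and $(\delta_2,p_2)$ be common mixtures of $(\delta,p)$. If $\delta_2\in c(B)$, $p_2\in B\setminus c(B)$, and $\delta_1\in A$, then $p_1\notin c(A)$.

### 3.2 Model

Given $R$, call $r$ *idle* if every menu with reference $r$ has a member that dominates all its other members. Otherwise call $r$ *active*. At an idle reference, all strictly increasing utility functions yield the same choices.

**Definition 3.** An *AREU representation* is an ORDU representation in which:

1. $U_r(p)=\sum_xp(x)u_r(x)$, with $u_r$ strictly increasing;
2. every spread of $q$, of either kind, ranks below $q$;
3. $qRp$ implies that $u_q$ is a concave transformation of $u_p$.

An *AREU\* representation* requires item 3 only when $q$ and $p$ are active.

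**Theorem 2 (corrected).** *Axioms 3.1–3.3 and Continuity are necessary and sufficient for an AREU\* representation.*

**Why a correction is needed.** Lim states the theorem for AREU. That statement is false.

**Proposition 1.** *Let $X=\{0,1,2\}$ and $\mu(A)=\max_{p\in A}p(1)$. Then*

$$c(A)=\arg\max_{p\in A}\Big[p(2)+\tfrac12\mu(A)\,p(1)\Big]$$

*satisfies Axioms 3.1–3.3 and Continuity but has no AREU representation.*

The gap is in Stage 5 of Lim's proof, which defines utilities at idle references through infima that can vanish. When those infima are positive, the original statement follows from Theorem 2, as shown at the end of Section A.3.

## 4 Time Preference

### 4.1 Preliminaries and axioms

Let $Y=X\times T$, where $X=[a,b]$ with $0<a<b$ and $T=[0,\bar t]$ with $\bar t>0$. For $z=(x,t)$, write $z+d=(x,t+d)$. *Stationarity* holds over $\mathcal S$ if, for $A,B\in\mathcal S$ and $d>0$,

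$$z\in c(A),\ \ z'\in A,\ \ z'+d\in c(B),\ \ z+d\in B\quad\Longrightarrow\quad z+d\in c(B).\tag{4.1}$$

**Axiom 4.1.** From a pair with equal dates, only the larger payment is chosen. From a pair with equal amounts, only the earlier payment is chosen.

**Axiom 4.2.** WARP and Stationarity hold over any two menus that have an earliest payment in common.

**Axiom 4.3.** Let $B\subset A$ and $d\in\mathbb R$, and let $z_1$ be strictly earlier than $z_2$. If $z_1\in c(B)$, $z_2\in B\setminus c(B)$, and $z_1+d\in A$, then $z_2+d\notin c(A)$.

**Axiom 4.4.** Let $A=\{(x_i,t_i)\}_{i=1}^3$ with $t_1<t_2<t_3$, and let $A'=\{(x_i,\lambda t_i+d)\}_{i=1}^3$ with $0<\lambda<1$ and $d\in\mathbb R$. If $c(A)=A$, then $c(A')$ is the first member alone, the third member alone, or all of $A'$.

### 4.2 Model

**Definition 4.** A *PEDU representation* is an ORDU representation in which earlier payments rank higher and $U_r(x,t)=\delta_\tau^{\,t}u(x)$, where $\tau$ is the date of $r$. Here $u$ is positive and strictly increasing, and $\delta_\tau\in(0,1]$ is nondecreasing in $\tau$, with $\delta_\tau<1$ for $\tau<\bar t$.

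Positivity is implicit in Lim's convention that sooner is better.

**Theorem 3.** *Axioms 4.1–4.4 and Continuity are necessary and sufficient for a PEDU representation.*

Lim also assumes that $(b,\bar t)$ is chosen against $(a,0)$. The proof below does not need this.

## 5 Social Preference

### 5.1 Preliminaries and axioms

Let $Y=[w,\infty)^2$ with $w>0$. In $z=(x,y)$, the decision maker gets $x$ and another person gets $y$. The Gini coefficient is $G(z)=|x-y|/(2x+2y)$, and a *most balanced* member of a menu is one that minimizes $G$. An allocation *dominates* a different one if it is at least as large in both coordinates.

In this domain write $z+d=(x+d,y)$. *Quasi-linearity* is condition (4.1), in this notation, for all real $d\neq0$.

**Axiom 5.1.** If $z$ dominates $z'$, then $c(\{z,z'\})=\{z\}$.

**Axiom 5.2.** For every menu $A$ and every most balanced $z\in A$, WARP and Quasi-linearity hold over $\{B:z\in B\subseteq A\}$.

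**Axiom 5.3.** Let $B\subset A$ and $y>y'$. If $(x,y)\in c(B)$ and $(x',y')\in B\setminus c(B)$, then $(x',y')\notin c(A)$.

### 5.2 Model

**Definition 5.** An *FSPU representation* is an ORDU representation in which allocations with lower $G$ rank higher and $U_r(x,y)=x+v_{G(r)}(y)$. Each $v_g$ is strictly increasing, and $v_g(y)-v_g(y')$ is nonincreasing in $g$ whenever $y>y'$.

**Theorem 4.** *Axioms 5.1–5.3 and Continuity are necessary and sufficient for an FSPU representation.*

## 6 Conclusion

The general characterization rests on compactness and on the fact that menus with a common reference are closed under unions. In each application, the structural postulate lets a menu be moved without changing the choice, which reduces the problem to a classical one. The only part of Lim's four theorems that cannot be kept is the ranking of risk attitudes at references where no risk attitude is revealed.

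## A Appendix: Proofs

The reference orders in Theorems 1 and 2 come from the following lemma.

**Lemma 1.** *Let $\Psi(A)\subseteq A$ be such that $x\in\Psi(A)$ and $x\in B\subseteq A$ imply $x\in\Psi(B)$. Let $\mathcal T$ be a postulate that restricts finitely many menus at a time. Suppose each menu $A$ has some $x\in\Psi(A)$ such that $\mathcal T$ holds over $\{B:x\in B\subseteq A\}$. Then there is a linear order such that $r(A)\in\Psi(A)$ for all $A$, and $\mathcal T$ holds over the menus with any given reference.*

*Proof.* Let $\Gamma(A)\neq\emptyset$ be the set of such $x$. If $x\in\Gamma(A)$ and $x\in B\subseteq A$, then $x\in\Gamma(B)$.

Given a finite $F\subseteq Y$, rank first an element of $\Gamma(F)$, then an element of $\Gamma$ of what remains, and so on. Rank the rest of $Y$ below these in any order. For a menu $A\subseteq F$, the element $r(A)$ was picked from $\Gamma$ of a superset of $A$, so $r(A)\in\Gamma(A)$.

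The linear orders form a closed subset of $\{0,1\}^{Y\times Y}$, which is compact by Tychonoff's theorem. Each condition $r(A)\in\Gamma(A)$ is closed, since it involves finitely many coordinates. We have just seen that any finitely many of these conditions can be met, so one order meets them all.

If finitely many menus have reference $r$, so does their union $A$. Then $r\in\Gamma(A)$, and $\mathcal T$ holds over those menus. ∎

### A.1 Proof of Theorem 1

**Necessity.** Take $x=r(A)$. All submenus of $A$ that contain $x$ are decided by $U_x$, so WARP holds over them.

**Sufficiency.** Lemma 1, with $\Psi(A)=A$, gives an order $R$ such that WARP holds among menus with a common reference. Fix $r$ and let $D=\{z:rRz\}$. Define $U_r$ by (2.1) on $D$ and as $0$ elsewhere. By Continuity, each $L_r(x)$ is closed in $D$.

Let $r(A)=r$, $y\in c(A)$, and $x\in A$. Every menu below has reference $r$.

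*We have $U_r(x)\le U_r(y)$.* Let $z\in L_r(x)$. The set $c(A\cup\{z\})$ meets $A$. Otherwise it equals $\{z\}$ with $z\notin A$, and WARP gives $c(\{r,x,z\})=\{z\}$, contrary to $z\in L_r(x)$. By WARP, $y$ is therefore chosen from $A\cup\{z\}$, and hence from $\{r,y,z\}$. So $L_r(x)\subseteq L_r(y)$.

*The inequality is strict if $x\notin c(A)$.* WARP gives $y\in c(\{r,y\})$ and $x\notin c(\{r,x,y\})$, that is, $y\in L_r(y)\setminus L_r(x)$. Since $L_r(x)$ is closed in $D$, some $O_n$ contains $y$ and misses $L_r(x)$. The term $2^{-n}$ then appears in $U_r(y)$ but not in $U_r(x)$.

Hence $c(A)$ is exactly the set of maximizers of $U_r$ on $A$. ∎

### A.2 Classical results

The applications use three standard facts, which concern a single preference. A *weak order* is a complete and transitive relation, and it is *continuous* if it is closed.

**Fact 1** (Arrow, 1959). A choice correspondence that satisfies WARP over all menus selects the best elements of the weak order given by its binary choices. This order is continuous if the correspondence has a closed graph.

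**Fact 2** (von Neumann–Morgenstern; see Herstein and Milnor, 1953). A continuous weak order on $\Delta(X)$ has an expected utility representation if $p\succsim q\iff p^\alpha s\succsim q^\alpha s$ for all $p,q,s$ and $0<\alpha<1$.

**Fact 3** (Fishburn and Rubinstein, 1982, Theorem 2, in logarithmic form). Let $J\subseteq(0,\infty)$ and $T\subseteq[0,\infty)$ be nondegenerate intervals with $0\in T$. Consider a continuous weak order on pairs $(x,t)\in J\times T$ that is strictly increasing in $x$, strictly decreasing in $t$, and invariant under common shifts of $t$. It is represented by $\varphi(x)-t$ for some continuous, strictly increasing $\varphi$.

### A.3 Proof of Theorem 2

**Necessity.** Axiom 3.1 follows from item 1 of Definition 3. Axiom 3.2 holds with $p=r(A)$, which lies in $\Psi(A)$ by item 2.

If Axiom 3.3 failed, then $U_{r(B)}(\delta)>U_{r(B)}(p)$ and $U_{r(A)}(p)\ge U_{r(A)}(\delta)$. If $r(B)$ is idle, then $\delta_2$ dominates $p_2$, so $\delta$ dominates $p$, contradicting the second inequality. If $r(A)$ is idle, then likewise $p$ dominates $\delta$, contradicting the first. If both are active, then $u_{r(A)}=f\circ u_{r(B)}$ with $f$ concave. By linear interpolation we may take $f$ strictly increasing, and Jensen's inequality rules out the two inequalities together.

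**Sufficiency.** Lemma 1 and Axiom 3.2 give an order $R$ such that WARP and Independence hold among menus with a common reference. Applying $r(A)\in\Psi(A)$ to pairs gives item 2. At an idle $r$, any strictly increasing $u_r$ represents choice, by Axiom 3.1. It remains to treat active references.

#### Stage 1: A place to move lotteries

**Lemma 2.** *Each active $r$ is dominated by a lottery $e$ with the following property. Every neighborhood of $e$ contains the range of a map $h(q)=q^\varepsilon s$, $0<\varepsilon<1$, all of whose values rank below $r$.*

*Proof.* For $p\in I$, the lottery $e_{1-p(w)}$ dominates $p$. We claim that, for some $p\in I$ ranking below $r$, the lottery $e=e_{1-p(w)}$ dominates $r$. If $r\in I$, take $p=r$. If $r=e_\eta$ and the claim fails, then every $p\in I$ below $r$ has $1-p(w)\le\eta$, so $r$ dominates it. In any menu with reference $r$, the best member outside $I$ then dominates all the others. This makes $r$ idle, which proves the claim.

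Take $s=e_\gamma$ with $p(b)<\gamma<1-p(w)$, as close to $e$ as desired. It suffices to show that all lotteries near $s$ rank below $p$, because any small $\varepsilon$ will then do.

For $\beta\in(0,1)$ and a lottery $s'$, define the number $\gamma(s')$ by requiring that

$$q(s')=\beta p+(1-\beta)e_{\gamma(s')}$$

have the same mean as $s'$. This number is affine in $s'$, and $\gamma(s)\to\gamma$ as $\beta\to0$. So for a small fixed $\beta$, the lottery $q(s')$ is an extreme spread of $p$ for all $s'$ near $s$.

For an intermediate prize $k$, the function $(x-k)^+$ lies strictly below its chord over $[w,b]$ at every intermediate prize. Now $s$ is supported on $\{w,b\}$, while $q(s)\in I$ has the same mean. So (3.1), comparing $s$ with $q(s)$, is strict at each intermediate $k$. It stays strict when $s'$ near $s$ is compared with $q(s')$, and it is an equality at $k=w,b$. Thus $s'$ is a mean-preserving spread of $q(s')$, and $p\,R\,q(s')\,R\,s'$. ∎

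#### Stage 2: Expected utility

Let $r$ be active. By Axiom 3.1 and Continuity, $r\notin c(\{r,q\})$ for all $q$ in some neighborhood of $e$. Take $h$ from Lemma 2 with range in that neighborhood. For every menu $A$, the menu $\{r\}\cup h(A)$ has reference $r$, and by WARP $r$ is not chosen from it. So we can define

$$c_r(A)=h^{-1}\big(c(\{r\}\cup h(A))\big).$$

The map $h$ is affine and injective and preserves dominance. Hence $c_r$ inherits WARP, Independence, Continuity, and Axiom 3.1, now over all menus. By Facts 1 and 2, $c_r$ maximizes the expectation $U_r$ of a strictly increasing $u_r$.

Suppose $r(A)=r$, and take $p\in c(A)$ and $q\in c_r(A)$. Independence between $A$ and $\{r\}\cup h(A)$ gives $p\in c_r(A)$ and $q\in c(A)$. Hence $c(A)=c_r(A)$.

#### Stage 3: Concavity

Let $r\neq r'$ be active with $rRr'$. We claim that for every sure prize $\delta$ and lottery $p$,

$$U_{r'}(\delta)>U_{r'}(p)\quad\Longrightarrow\quad U_r(\delta)\ge U_r(p).\tag{A.1}$$

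Lemma 2 gives a map $h$ for $r$ whose values are strictly better than $r$ under $U_r$. It also gives a map $h'$ for $r'$ whose values are strictly better than $r'$ under both $U_r$ and $U_{r'}$. Put

$$B=\{r',h'(\delta),h'(p)\},\qquad A=B\cup\{r,h(\delta),h(p)\}.$$

These menus have references $r'$ and $r$. If (A.1) fails, then $c(B)=\{h'(\delta)\}$ and $c(A)\subseteq\{h(p),h'(p)\}$, contradicting Axiom 3.3.

List the prizes in increasing order, and for each intermediate prize $x_i$ set

$$\rho_i(u)=\frac{u(x_i)-u(x_{i-1})}{u(x_{i+1})-u(x_{i-1})}.$$

Apply (A.1) to $\delta_{x_i}$ and the lotteries on $\{x_{i-1},x_{i+1}\}$. It gives $\rho_i(u_r)\ge\rho_i(u_{r'})$. These inequalities say exactly that the piecewise linear function through the points $(u_{r'}(x),u_r(x))$ is concave. ∎

**Remark (recovering AREU).** Move $\delta_b$ to the bottom of $R$. This is harmless, since $\delta_b$ is involved in no spread and is chosen whenever it is available.

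Every idle reference now ranks below an active one. Indeed, no dominance holds between $q\in I$ and its extreme spreads, so $q$ is active. For the same reason $\delta_w$ is active if it ranks above such a $q$. Each $e_\gamma$ with $0<\gamma<1$ is an extreme spread of a sure intermediate prize.

For idle $r$, follow Lim and set $\rho_i^r=\inf\{\rho_i(u_q):q\text{ active},\ qRr\}<1$. If these infima are positive, they are the ratios of a strictly increasing $u_r$. The ratios are then monotone along all of $R$, so the representation is AREU.

### A.4 Proof of Theorem 3

**Necessity.** Axiom 4.1 is immediate. Menus with the same earliest date use the same discount factor, which gives Axiom 4.2. Enlarging a menu weakly lowers the discount factor, which gives Axiom 4.3. In Axiom 4.4, $c(A)=A$ makes $\log u(x_i)$ affine in $t_i$. The log utilities in $A'$ are then affine in $t_i$, so they are strictly monotone or constant.

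**Sufficiency.** Order $Y$ by date, earlier first, and break ties by amount.

#### Stage 1: A preference for each earliest date

Fix $\tau\in T$. Adding $(a,\tau)$ to a menu with earliest date $\tau$ does not change the choice. Indeed, if $(a,\tau)$ is new, it loses in a pair to an earliest payment of the menu. WARP then excludes it from the choice and leaves the old choice intact. So by Axiom 4.2, Stationarity holds between any two menus with earliest date $\tau$.

For $z,z'\in X\times[\tau,\bar t]$, let $d\ge0$ be the advance that puts the earlier of the two at date $\tau$. Define $z\succsim z'$ to mean $z-d\in c(\{z-d,z'-d\})$. This relation is complete and invariant under common shifts. It is closed by Continuity and strictly monotone by Axiom 4.1.

Let $A$ have earliest date $\tau$, with $z\in c(A)$ and $z'\in A$. We claim:

(i) if $z'\succsim z$, then $z'\in c(A)$;

(ii) $z\succsim z'$.

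If $d=0$, both follow from WARP between $A$ and $\{z,z'\}$. If $d>0$, then (i) is Stationarity between $\{z-d,z'-d\}$ and $A$.

For (ii) with $d>0$, suppose $z'\succ z$. Choose $0<\varepsilon<d$ with $z'\succ z-\varepsilon$ and $z-\varepsilon\notin A$, and let $A'=A\cup\{z-\varepsilon\}$. Axiom 4.3, applied to $\{z-\varepsilon,z\}\subset A'$ with zero shift, gives $z\notin c(A')$. As $z\in c(A)$, WARP forces $c(A')=\{z-\varepsilon\}$. But (i), applied to $A'$, gives $z'\in c(A')$, a contradiction.

By (i) and (ii), $c(A)$ is the set of $\succsim$-best members of $A$. The relation is also transitive. Given $z_1\succsim z_2\succsim z_3$, shift the triple so that its earliest date is $\tau$. One member is chosen, so $z_1$ is chosen by (i), and $z_1\succsim z_3$ by (ii).

For $\tau<\bar t$, Fact 3 now gives a continuous, strictly increasing $\varphi_\tau$ such that $\varphi_\tau(x)-t$ represents choice from menus with earliest date $\tau$. For $\tau=\bar t$, the largest payment is chosen.

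#### Stage 2: Later references are more patient

Let $\sigma<\tau<\bar t$. Call an interval $[x,y]\subseteq X$ *short* if $0<\varphi_\tau(y)-\varphi_\tau(x)<\bar t-\tau$. Every point of $X$ has a short neighborhood in $X$.

Suppose a short interval has $\varphi_\tau(y)-\varphi_\tau(x)<\varphi_\sigma(y)-\varphi_\sigma(x)$. Pick $\ell<\bar t-\tau$ strictly between these numbers. Only $(x,\tau)$ is chosen from $B=\{(x,\tau),(y,\tau+\ell)\}$. Only $(y,\sigma+\ell)$ is chosen from $B\cup\{(x,\sigma),(y,\sigma+\ell)\}$. This contradicts Axiom 4.3.

So $\varphi_\tau-\varphi_\sigma$ is nondecreasing on each short interval, and hence on $X$.

#### Stage 3: A common utility function

Fix $0<\tau<\bar t$ and a short interval $[x_1,x_3]$. By Stage 2,

$$\lambda=\frac{\varphi_0(x_3)-\varphi_0(x_1)}{\varphi_\tau(x_3)-\varphi_\tau(x_1)}\in(0,1].$$

We show that $\varphi_0-\lambda\varphi_\tau$ is constant on this interval. If $\lambda=1$, this function is monotone and has equal values at the endpoints.

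If $\lambda<1$, take $x_2\in(x_1,x_3)$ and put $s_i=\varphi_\tau(x_i)-\varphi_\tau(x_1)$. All three members of $\{(x_i,\tau+s_i)\}_{i=1}^3$ are chosen. In $\{(x_i,\lambda s_i)\}_{i=1}^3$, whose earliest date is $0$, the first and third members tie. By Axiom 4.4 all three tie, so $\varphi_0(x_2)-\lambda s_2=\varphi_0(x_1)$, as required.

Overlapping short intervals have the same $\lambda$. Hence $\varphi_0=\lambda_\tau\varphi_\tau+\text{constant}$ on $X$, for some $\lambda_\tau>0$. With $\lambda_0=1$, Stage 2 shows that $\lambda_\tau$ is nonincreasing in $\tau$. Choice at earliest date $\tau$ maximizes $\varphi_0(x)-\lambda_\tau t$. Take $u=\exp\varphi_0$, $\delta_\tau=\exp(-\lambda_\tau)$ for $\tau<\bar t$, and $\delta_{\bar t}=1$. ∎

### A.5 Proof of Theorem 4

**Necessity.** Axiom 5.1 is immediate. Menus that share a most balanced member use the same $v_g$, which gives Axiom 5.2. Enlarging a menu weakly lowers its least Gini coefficient, which gives Axiom 5.3.

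**Sufficiency.** Order $Y$ by $G$, lower first, and break ties lexicographically. Applying Axiom 5.2 to a union shows that WARP and Quasi-linearity hold between any two menus that share a most balanced member. Two consequences are used below.

(a) A most balanced member $r$ that is dominated by another member $z$ is not chosen. This follows from Axiom 5.1 and WARP with $\{r,z\}$.

(b) Suppose $D$ and $D'$ share a most balanced member, and for some set $A$ and some $d\neq0$ we have $c(D)\subseteq A\subseteq D$ and $c(D')\subseteq A+d\subseteq D'$. Then $c(D')=c(D)+d$. To see this, take $z\in c(D)$ and $z'+d\in c(D')$. Quasi-linearity with $d$ gives $z+d\in c(D')$, and with $-d$ it gives $z'\in c(D)$.

#### Stage 1: A preference for each Gini coefficient

Fix $g\in[0,\frac12)$. Let $k=(1+2g)/(1-2g)$ and $r_g=(kw,w)$, so that $G(r_g)=g$. For a nonempty finite $A\subset\mathbb R\times[w,\infty)$, call $M>0$ *large* if $x+M>ky$ for all $(x,y)\in A$. Every member of $A+M$ then lies in $Y$, dominates $r_g$, and has Gini coefficient above $g$. Define

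$$c_g(A)=c\big(\{r_g\}\cup(A+M)\big)-M.$$

By (a), $c_g(A)\subseteq A$. By (b), it does not depend on the large $M$. So $c_g$ is invariant under translations of $x$, and it inherits WARP and Continuity.

Suppose $A\subset Y$ has a most balanced member $r$ with $G(r)=g$. By (a), neither $r$ nor $r_g$ is chosen from any of

$$\{r\}\cup(A+M),\qquad\{r,r_g\}\cup(A+M),\qquad\{r_g\}\cup(A+M).$$

By WARP, these three menus yield the same choice. By (b), the first yields $c(A)+M$. Hence $c_g(A)=c(A)$.

Any pair can be translated so that both members satisfy $x\ge ky$, at least one with equality. It then lies in $Y$ and has least Gini coefficient $g$. So $c_g$ satisfies Axiom 5.1.

Apply Fact 1 to $c_g$, and then Fact 3 with $J=[w,\infty)$ and $t=-x\in[0,\infty)$. This gives a representation $x+v_g(y)$ with $v_g$ strictly increasing. It holds for $x\le0$, and hence everywhere by translation invariance.

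#### Stage 2: More balanced references are more generous

Let $g<g'$ and $y>y'$, and suppose

$$v_g(y)-v_g(y')<d<v_{g'}(y)-v_{g'}(y').$$

For sufficiently large $M$, only $(M,y)$ is chosen from $B=\{r_{g'},(M,y),(M+d,y')\}$, while only $(M+d,y')$ is chosen from $B\cup\{r_g\}$. This contradicts Axiom 5.3. ∎

### A.6 Proof of Proposition 1

The objective is jointly continuous in $(p,A)$, so $c$ has a closed graph. Rank lotteries by $p(1)$, higher first, and break ties lexicographically. A spread of either kind lowers $p(1)$, so item 2 of Definition 3 holds.

For $r(1)>0$, take $u_r=(0,r(1)/2,1)$, which becomes more concave as $r(1)$ rises. References with $r(1)=0$ are idle, and any strictly increasing $u_r$ serves for them. This is an AREU\* representation, so $c$ satisfies the axioms by Theorem 2.

Suppose $c$ had an AREU representation, with any order, normalized so that $u_r(0)=0$ and $u_r(2)=1$. Let $\rho=u_{e_{1/2}}(1)\in(0,1)$. Fix $0<\varepsilon<\rho$ and put

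$$q=\tfrac{1-\varepsilon}{2}\,\delta_0+\varepsilon\,\delta_1+\tfrac{1-\varepsilon}{2}\,\delta_2,\qquad\gamma=\tfrac{1-\varepsilon}{2}+\varepsilon^2.$$

Both $e_{1/2}$ and $e_\gamma$ are extreme spreads of $q$, so both rank below $q$. Thus $u_q(1)\ge\rho$ by item 3, and $q$ is the reference of $\{q,e_\gamma\}$. The representation selects $q$ from this pair, because

$$U_q(q)\ge\tfrac{1-\varepsilon}{2}+\varepsilon\rho>\gamma=U_q(e_\gamma).$$

But $c$ selects only $e_\gamma$, because $\tfrac{1-\varepsilon}{2}+\tfrac{\varepsilon^2}{2}<\gamma$. This is a contradiction. ∎
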